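# A needle on a checkerboard, without Fourier analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolountzakis proved that every two-colouring of the infinite checkerboard has arbitrarily long segments whose black and white lengths differ by at least a constant times the square root of their length. We prove this, and the finite form with complex weights, by double counting. We estimate the averages of the colouring over squares of all positions and sizes in two ways. The only tools are Fubini's theorem and changes of variable.

## 1. The theorem and previous proofs

Let $Q=[0,1)^2$. The *cells* are the squares $p+Q$ with $p\in\mathbb Z^2$. Integrals over lines are taken with respect to length. The main result of [K1] is the following theorem with its corollary. They are Theorems 2 and 1 of that paper, where the constants are not specified.

**Theorem 1.** Let $f:\mathbb R^2\to\mathbb C$ equal $z_p$ on the cell $p+Q$ for each $p\in\{0,\dots,N-1\}^2$, and vanish elsewhere. Then there is a line $S$ with
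$$
\Big|\int_S f\Big|\ \ge\ \frac17\,N^{-1/2}\Big(\sum_p|z_p|^2\Big)^{1/2}.
$$

**Corollary 2.** Colour each cell of the plane black or white. Then there are arbitrarily long segments $I$ whose black and white lengths differ by at least $\frac19\sqrt{|I|}$.

The exponent $1/2$ cannot be increased. This is shown by random colourings in [K1] for finite boards, and by Iosevich and Kolountzakis [IK] for the plane. Those upper bounds are separate results and are not reproved here.

**Previous proofs.** All the proofs I know use Fourier analysis.

- The original proof [K1] combines the projection-slice theorem, Plancherel's theorem and a tail estimate for $\widehat f$.
- Kolountzakis [K2] later treated general lattice tilings. He obtained the tail estimate from the spectral property of a fundamental domain.
- Kolountzakis and Parissis, working on circles, avoided the tail estimate by bounding $|\widehat f|$ from below on $[-\frac12,\frac12]^2$ [KP, proof of Corollary 2.1]. Inserting their bound into [K1] gives the simplest earlier proof I know. Section 3 compares it with ours.

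**What is new.** Section 2 proves Theorem 1 at full strength with no transform, no orthogonal expansion and no auxiliary lemma. The argument does not use periodicity, so it also removes the lattice hypothesis from the theorem of [K2]. That extension is in Section 4 and is not needed for the main proof.

## 2. The proof

*Proof of Theorem 1.* Let $M=\sup_S\big|\int_S f\big|$, the supremum being over all lines. Put
$$
A(x,s)=\int_Q f(x+su)\,du,
\qquad
E=\int_{\mathbb R}\int_{\mathbb R^2}|A(x,s)|^2\,dx\,ds .
$$
Thus $A(x,s)$ is the average of $f$ over the square $x+sQ$.

**Counting by cells.** Let $0<s<1$. For $x$ in the set $p+(1-s)Q$, which has area $(1-s)^2$, the square $x+sQ$ lies in the cell $p+Q$. Hence $A(x,s)=z_p$ for these $x$, and
$$
E\ \ge\ \sum_p|z_p|^2\int_0^1(1-s)^2\,ds\ =\ \frac13\sum_p|z_p|^2. \tag{1}
$$

**Counting by lines.** Expand $|A(x,s)|^2=\int_Q\int_Q f(x+su)\overline{f(x+sv)}\,du\,dv$. Moving the $u$ and $v$ integrals outside and replacing $x$ by $x-sv$ gives
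$$
E=\int_Q\int_Q\left(\int_{\mathbb R^2}\overline{f(x)}\int_{\mathbb R}f\big(x+s(u-v)\big)\,ds\,dx\right)du\,dv .
$$
Given $u\ne v$, let $S_t$ be the line parallel to $u-v$ at signed distance $t$ from the origin. For $x\in S_t$, the integral in $s$ equals $|u-v|^{-1}\int_{S_t}f$. Integrating in $x$, first along $S_t$ and then over $t$, we get
$$
E=\int_Q\int_Q\left(\int_{\mathbb R}\Big|\int_{S_t}f\Big|^2dt\right)\frac{du\,dv}{|u-v|}. \tag{2}
$$
The board has diameter $\sqrt2N$, so the integral in $t$ is at most $\sqrt2NM^2$. For each $v\in Q$,
$$
\int_Q\frac{du}{|u-v|}\le\int_{|w|\le\sqrt2}\frac{dw}{|w|}=2\sqrt2\,\pi .
$$
Therefore $E\le4\pi NM^2$. The same computation with $|f|$ in place of $f$ gives a finite result, which justifies the changes in the order of integration.

Comparing with (1), we obtain
$$
M^2\ \ge\ \frac1{12\pi N}\sum_p|z_p|^2 .
$$
Since $12\pi<49$, the theorem follows. ∎

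*Proof of Corollary 2.* Apply Theorem 1 with $z_p=\pm1$ according to colour, and let $I=S\cap[0,N)^2$. The black and white lengths of $I$ differ by at least $\sqrt N/7$. In particular $|I|\ge\sqrt N/7$, which tends to infinity with $N$. Also $|I|\le\sqrt2N$, so $\sqrt N/7\ge\sqrt{|I|}/9$. ∎

**Remarks.**

1. In [K1] the values of $f$ on the top and right edges of the board are unspecified. They affect only two lines, which can be left out of the definition of $M$ without changing the proof.

2. The Fourier proof also gives a mean-square bound, as noted in [IK, §4]. So does this one. For a unit vector $e$, let $J(e)$ be the integral in $t$ in (2) for the lines parallel to $e$. Polar coordinates about $v$ give $E\le\sqrt2\int_{S^1}J(e)\,de$. By (1),
$$
\int_{S^1}J(e)\,de\ \ge\ \frac1{3\sqrt2}\sum_p|z_p|^2 .
$$

## 3. Comparison and credit

Here is the proof obtained by combining [K1] and [KP]. Put $B=[-\frac12,\frac12]^2$ and $\phi(\xi)=\sum_p z_p\exp(-2\pi i\,p\cdot\xi)$. Then, up to absolute constants,
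$$
\sum_p|z_p|^2
\overset{(a)}{=}\int_B|\phi|^2
\overset{(b)}{\lesssim}\int_B|\widehat f|^2
\lesssim\int_{S^1}\!\int_{\mathbb R}|\widehat f(re)|^2\,dr\,de
\overset{(c)}{=}\int_{S^1}J(e)\,de
\lesssim NM^2 .
$$
The two unlabelled steps are polar coordinates and the bound on the width of the board. Our proof uses these as well. The labelled steps need the following:

- **(a)** Parseval's identity on the two-dimensional torus.
- **(b)** The factorisation $\widehat f=\widehat{\mathbf 1_Q}\,\phi$, the computation of $\widehat{\mathbf 1_Q}$, and a lower bound for its modulus on $B$.
- **(c)** The projection-slice theorem and Plancherel's theorem on the line.

In Section 2, steps (a) and (b) are replaced by the observation that a square inside a cell has the value of that cell as its average. Step (c) is replaced by the change of variables leading to (2), which is about as much work as proving the projection-slice theorem alone. Plancherel's theorem is neither used nor reproved.

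The method has several ancestors. Averaging a squared discrepancy over translations and dilations is standard in the subject [BC]. The idea of integrating over all positions and sizes of a test shape to produce an inverse-distance kernel comes from the Fefferman–de la Llave decomposition of the Coulomb potential [FL]; see also [HS].

Fourier-free lower bounds for half-space discrepancy, based on integral geometry, are due to Alexander [A] and were simplified by Chazelle, Matoušek and Sharir [CMS]. Rogers [R] developed this approach for non-atomic measures and deduced norm inequalities for the Radon transform. According to [K1] and [KP], his results do not appear to be comparable with the checkerboard theorems. No result from any of these works is used in our proof.

## 4. Cells of arbitrary shape

The count by lines used only that $f$ is bounded and that its support has bounded diameter. To treat other cells, it is therefore enough to replace (1).

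**Theorem 3.** Let $T\subset\mathbb R^2$ be a bounded measurable set of area $|T|>0$. Let $T_1,\dots,T_n$ be disjoint congruent copies of $T$ whose union has diameter $D$, and let $f=\sum_j z_j\mathbf 1_{T_j}$ with $z_j\in\mathbb C$. Then there is a line $S$, on which $f$ is measurable, such that
$$
\Big|\int_S f\Big|\ \ge\ c_T\,D^{-1/2}\Big(\sum_j|z_j|^2\Big)^{1/2}.
$$
The constant $c_T>0$ depends only on $T$.

Theorem 1 of [K2] is the case where $T$ is a fundamental domain of a lattice and the $T_j$ are lattice translates of $T$.

*Proof.* Define $A$ and $E$ as before, and let $M$ be the supremum of $|\int_S f|$ over the lines on which $f$ is measurable. Altering $f$ on a null set changes neither $E$ nor, in any fixed direction, its integral over almost every line. We may therefore carry out the count by lines with a Borel representative of $f$, and obtain
$$
E\le2\sqrt2\,\pi DM^2 .
$$

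Translation is continuous in $L^1$, so there is $\rho=\rho(T)>0$ such that
$$
|T\,\triangle\,(T-h)|\le |T|/8\qquad\text{whenever }|h|\le\sqrt2\rho .
$$
The same bound holds for every $T_j$, by congruence. Since the $T_j$ are disjoint, at most two terms of the sum
$$
f(x+h)-f(x)=\sum_j z_j\big(\mathbf 1_{T_j}(x+h)-\mathbf 1_{T_j}(x)\big)
$$
are nonzero at any $x$. Hence, for $|h|\le\sqrt2\rho$,
$$
\|f(\cdot+h)-f\|_2^2\ \le\ 2\sum_j|z_j|^2\,\frac{|T|}8\ =\ \frac14\|f\|_2^2 .
$$
Now let $0<s<\rho$. Taking $h=su$ and averaging over $u\in Q$ gives $\|A(\cdot,s)-f\|_2\le\frac12\|f\|_2$. Thus $\|A(\cdot,s)\|_2\ge\frac12\|f\|_2$, and
$$
\frac{\rho|T|}4\sum_j|z_j|^2\ \le\ E\ \le\ 2\sqrt2\,\pi DM^2 .
$$
Since $8\sqrt2\,\pi<36$, we may take $c_T=\frac16\sqrt{\rho|T|}$. ∎
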